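\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\odd{{\mathrm{odd}}}

\begin{document}

\title[Smoothing for cubic NLS on $\R^+$]{A short proof of smoothing for the cubic nonlinear Schr\"odinger equation on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdo\u gan and Tzirakis proved that an $H^s$ solution of the cubic Schr\"odinger equation on the half line differs from the linear solution by a continuous $H^{s+a}$-valued function of time, for $a<\min(2s,\frac12,\frac52-s)$. We give a short proof which uses neither Bourgain spaces nor estimates for the boundary trace of the Duhamel integral. We split the nonlinearity into one explicit term and a series of band-limited terms which vanish at the boundary, and estimate the latter by H\"older's inequality. The proof also gives the endpoint $a=\min(2s,\frac12)$ when $s<2$, and it covers $s=\frac32$.
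\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem for the cubic nonlinear Schr\"odinger equation (NLS),
\begin{equation}\label{nls}
\begin{aligned}
&iu_t+u_{xx}+\lambda|u|^2u=0,\qquad x>0,\ t>0,\\
&u(x,0)=g(x),\qquad u(0,t)=h(t),
\end{aligned}
\end{equation}
where $\lambda=\pm1$. We call $(g,h)$ \emph{$H^s$ data} if $g\in H^s(\R^+)$, $h\in H^{\frac{2s+1}4}(\R^+)$, and, when $s>\frac12$, $g(0)=h(0)$. The solution of the linear problem ($\lambda=0$) with these data is denoted by $W_0^t(g,h)$.

The local theory of \eqref{nls} for rough data is due to Holmer \cite{H} and to Bona, Sun and Zhang \cite{BSZ}. Erdo\u gan and Tzirakis \cite[Theorem 1.1]{ET} discovered that $u-W_0^t(g,h)$ is more regular than the data. Their proof extends the problem to the line and works in Bourgain's spaces $X^{s,b}$ with $b<\frac12$. It requires an $X^{s,b}$ bound for the boundary operator, a bound for the trace of the Duhamel integral at $x=0$, and two trilinear estimates, each proved by a case analysis in frequency \cite[Propositions 3.3--3.6]{ET}. Later smoothing theorems on the half line, such as those of \cite{EGT,CR}, are also based on $X^{s,b}$ and trace estimates.

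Our purpose is to prove their theorem without these four estimates. We obtain it in a slightly stronger form.

\begin{theorem}\label{thm:smooth}
Let $s\in(0,\frac52)$, $s\ne\frac12$, and let $u$ be an $H^s$ solution of \eqref{nls} on a finite interval $[0,T]$, with $H^s$ data $(g,h)$. If $a\le\min(2s,\frac12)$ and $a<\frac52-s$, then
$$
u-W_0^t(g,h)\in C^0_tH^{s+a}_x([0,T]\times\R^+).
$$
\end{theorem}

Solutions are understood as in Definition~\ref{def:sol}. They exist locally and are unique (Theorem~\ref{thm:local}), and they include the solutions of \cite{ET} on their whole interval of existence (Remark~\ref{rmk:ET}). The statement in \cite{ET} has the further restrictions $a<\min(2s,\frac12)$ and $s\neq\frac32$. We do not claim that the gain $\frac12$ is optimal; larger gains are known on the line \cite{EGT2}.

The idea is as follows. The difference $u-W_0^t(g,h)$ has zero data, so it is the Duhamel integral of the odd extension of $\lambda|u|^2u$. The dual of Kato's smoothing inequality gains half a derivative from a forcing term in $L^1_xL^2_t$, and
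$$
\|u_1u_2u_3\|_{L^1_xL^2_t}\le\|u_1\|_{L^4_xL^\infty_t}\|u_2\|_{L^4_xL^\infty_t}\|u_3\|_{L^2_{x,t}}.
$$
The $L^4_xL^\infty_t$ norm costs a quarter of a derivative. This accounts for the gain $\frac12$ when $s\ge\frac14$, and the interpolated norms give $2s$ when $s<\frac14$. The obstacle is that the odd extension of $|u|^2u$ jumps at $x=0$. To remove the jump we approximate $u$ by band-limited functions $u_j$ which \emph{all have the same boundary value}. The increments $|u_j|^2u_j-|u_{j-1}|^2u_{j-1}$ then vanish at $x=0$, so their odd extensions can be differentiated twice. The whole jump is carried by the first approximation, whose Duhamel integral is explicit.

Several ingredients are borrowed. In the absence of a boundary, the use of Kato smoothing and maximal function estimates to gain regularity in the Duhamel term goes back to Linares and Scialom \cite{LS} for the modified KdV equation, and to Bona, Ponce, Saut and Sparber \cite{BPSS} for NLS. Telescoping a nonlinearity along frequency truncations is Meyer's device \cite{M}. In Lemma~\ref{lem:linear} we use the solution formula of \cite{BSZ}, and we write its exponentially decaying part as an average of dilated free waves, as in \cite[Lemma 3.2]{ET}. The new point is the combination of these tools with the boundary-preserving decomposition. No estimate from \cite{ET,H,BSZ} is assumed. We quote only textbook facts on Sobolev spaces and three classical inequalities for the free evolution on $\R$.

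Section~\ref{sec:defin} defines solutions, and Section~\ref{sec:apriori} contains the estimates, the main one being Proposition~\ref{prop:main}. Section~\ref{sec:local} gives the local theory, which is included for completeness and is not needed for Theorem~\ref{thm:smooth}. That theorem is proved in Section~\ref{sec:proof}.

\subsection{Notation}
We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, $\la\xi\ra=(1+\xi^2)^{1/2}$, $W_\R(t)=e^{it\partial_x^2}$, and
$$
N(u)=\lambda|u|^2u,\qquad R_s=\|g\|_{H^s(\R^+)}+\|h\|_{H^{\frac{2s+1}4}(\R^+)}.
$$
The space $H^\sigma(\R^+)$ consists of the restrictions of $H^\sigma(\R)$ functions and carries the quotient norm. For $f$ defined on $\R^+$ or on $\R$, $f_\odd$ is the odd function on $\R$ which equals $f$ on $\R^+$. In space-time norms $t$ ranges over $[0,T]$, and $x$ ranges over $\R^+$ or $\R$ according to the domain of the function. We fix an even $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. Implicit constants may depend on the Sobolev indices and on an upper bound for $T$.

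\section{Notion of a solution}\label{sec:defin}

From now on $0\le s<\frac52$, $s\ne\frac12$, and $(g,h)$ are $H^s$ data. We use two standard facts; see \cite[Chapter 1, \S11]{LM} and \cite[Lemma A.8]{T}.

\begin{itemize}
\item[(A)] Extension by zero is bounded from $H^\sigma(\R^+)$ to $H^\sigma(\R)$ if $0\le\sigma<\frac12$. If $\frac12<\sigma<\frac32$, it is bounded on the subspace $\{f(0)=0\}$.
\item[(B)] $\|N(f)\|_{H^\sigma}\les\|f\|_{L^\infty}^2\|f\|_{H^\sigma}$ for $\sigma\ge0$. This holds on $\R$, and hence on $\R^+$ by means of an extension operator bounded on both $L^\infty$ and $H^\sigma$.
\end{itemize}
By (B) and H\"older's inequality in time,
\begin{equation}\label{eq:moser}
\|N(u)\|_{L^1_tH^\sigma_x}\les T^{\frac12}\|u\|_{L^4_tL^\infty_x}^2\|u\|_{L^\infty_tH^\sigma_x}.
\end{equation}
We also record the jump formula
\begin{equation}\label{eq:jump}
(f_\odd)''=(f'')_\odd+2f(0)\delta',\qquad f\in H^2(\R^+).
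\end{equation}

\begin{lemma}\label{lem:odd}
We have $\|f_\odd\|_{H^\sigma(\R)}\les\|f\|_{H^\sigma(\R^+)}$ if $0\le\sigma<\frac12$, and also if $\frac12<\sigma<\frac52$ and $f(0)=0$.
\end{lemma}
\begin{proof}
For $\sigma<\frac32$ use (A). For $\sigma\ge2$ use \eqref{eq:jump} and apply (A) to $f''$. For the remaining $\sigma$, interpolate the map $f\mapsto(f-f(0)e^{-x})_\odd$ between $H^1$ and $H^2$.
\end{proof}

Given $F\in L^1_tL^2_x$, consider the linear problem
\begin{equation}\label{eq:lin}
iu_t+u_{xx}+F=0\ \text{ on }\R^+\times(0,T),\qquad u(\cdot,0)=g,\qquad u(0,\cdot)=h,
\end{equation}
for $u\in C^0_tL^2_x$. The equation is meant in the sense of distributions. It implies that for $\theta\in C_c^\infty(0,T)$ the average $u^\theta=\int u\theta\,dt$ satisfies $(u^\theta)''=iu^{\theta'}-F^\theta$, so that $u^\theta\in H^2(\R^+)$. The boundary condition means that $u^\theta(0)=\int h\theta\,dt$ for all such $\theta$. For fixed $F$, this notion is stable under convergence of $u$ in $C^0_tL^2_x$ and of $h$ in $L^2$. If $u\in C^0_tH^\sigma_x$ with $\sigma>\frac12$, the boundary condition has its pointwise meaning.

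When $h=0$, formula \eqref{eq:jump} applied to $u^\theta$ shows that $u$ solves \eqref{eq:lin} if and only if $u_\odd$ solves the Cauchy problem on $\R$ with data $g_\odd$ and forcing $F_\odd$. That is,
$$
u_\odd=W_\R(t)g_\odd+\D F,\qquad \D F(t):=i\int_0^tW_\R(t-t')F_\odd(t')\,dt'.
$$
In particular, \eqref{eq:lin} has at most one solution for any $h$. The solution for $F=0$ is $W_0^t(g,h)$; it is constructed in Lemma~\ref{lem:linear}.

\begin{definition}\label{def:sol}
An \emph{$H^s$ solution} of \eqref{nls} on $[0,T]$ is a function $u\in C^0_tH^s_x\cap L^4_tL^\infty_x$ on $\R^+\times[0,T]$ which solves \eqref{eq:lin} with $F=N(u)$. Equivalently, for $x>0$,
\begin{equation}\label{eq:duhamel}
u=W_0^t(g,h)+\D N(u).
\end{equation}
\end{definition}

\begin{rmk}\label{rmk:ET}
For $s>0$, the solutions considered in \cite{ET} satisfy \eqref{nls} in the sense of distributions. By definition they are restrictions of functions in $C^0_tH^s_x\cap C^0_xH_t^{\frac{2s+1}4}\cap X^{s,b}$ for every $b<\frac12$, where $\|u\|_{X^{s,b}}=\|W_\R(-t)u\|_{H^b_tH^s_x(\R^2)}$. Continuity in $x$ gives the boundary condition in our sense, for them and for the linear solution.

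They also belong to $L^4_tL^\infty_x$. Indeed, this space contains $X^{0,\beta}$ for $\beta>\frac12$ by the Strichartz inequality \cite[\S2.6]{T}, and it contains $X^{1,\frac14}$ by Sobolev embedding in $t$ and in $x$. By interpolation it contains $X^{\vartheta,b}$ with $\vartheta=\min(s,1)$ and $b=(1-\vartheta)\beta+\frac\vartheta4$, and $b<\frac12$ if $\beta$ is close to $\frac12$. Thus the solutions of \cite{ET} are $H^s$ solutions.
\end{rmk}

\begin{theorem}\label{thm:local}
On any interval $[0,T]$ there is at most one $H^s$ solution of \eqref{nls}. There is $c=c(s)\in(0,1)$ such that a solution exists if $T\le c(1+R_0)^{-4}$. It satisfies
$$
\|u\|_{L^4_tL^\infty_x}\les R_0,\qquad \|u\|_{C^0_tH^s_x}\les R_s+R_s^3,
$$
and the cubic term can be omitted if $s<\frac12$.
\end{theorem}

\section{A priori estimates}\label{sec:apriori}

\subsection{Estimates for linear terms}
For $-\frac12\le\gamma\le\frac14$ let
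$$
Y_\gamma=L^p_xL^q_t,\qquad \frac1p=\frac{1+2\gamma}6,\qquad\frac1q=\frac{1-4\gamma}6.
$$
The free evolution satisfies, globally in time,
\begin{equation}\label{eq:free}
\|W_\R(t) f\|_{L^4_tL^\infty_x}\les\|f\|_{L^2},\qquad \|W_\R(t) f\|_{Y_\gamma}\les\|f\|_{\dot H^\gamma}.
\end{equation}
The first bound is the Strichartz inequality. The second is Kato's smoothing inequality when $\gamma=-\frac12$, where $Y_\gamma=L^\infty_xL^2_t$, and the Kenig--Ruiz maximal inequality \cite{KR} when $\gamma=\frac14$, where $Y_\gamma=L^4_xL^\infty_t$. All three are in \cite[\S2 and \S4]{KPV}. The other values of $\gamma$ follow by complex interpolation.

Set
$$
r=\min(s,\tfrac14),\qquad E_s=C^0_tH^s_x\cap L^4_tL^\infty_x\cap Y_r.
$$
By \eqref{eq:free} and Minkowski's inequality in $t'$,
\begin{equation}\label{eq:E}
\|W_\R(\pm t)f\|_{E_s}\les\|f\|_{H^s},\qquad \|\D F\|_{E_s}\les\|F_\odd\|_{L^1_tH^s_x}.
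\end{equation}
The linear solution on the half line obeys the same bounds as a free wave.

\begin{lemma}\label{lem:linear}
The solution $W_0^t(g,h)$ exists, and $\|W_0^t(g,h)\|_{E_s}\les R_s$.
\end{lemma}
\begin{proof}
If $s>\frac12$, we reduce to $g(0)=h(0)=0$ by subtracting the exact solution $g(0)e^{it-x}$, whose boundary value we cut off smoothly after time $T$. The solution with data $(g,0)$ is $W_\R(t)g_\odd$, which is controlled by Lemma~\ref{lem:odd} and \eqref{eq:E}.

It remains to treat the data $(0,h)$. By (A), the extension of $h$ by zero has $H^{\frac{2s+1}4}(\R)$ norm $\les R_s$. Translating it to the right, mollifying and truncating, we see that it suffices to consider $h\in C_c^\infty(\R^+)$. Let
$$
w(x,t)=\frac1{2\pi}\int_\R e^{it\tau-x\sqrt\tau}\,\widehat h(\tau)\,d\tau,\qquad x\ge0,
$$
where $\sqrt\tau$ is the branch which is continuous on $\{\Im\tau\le0\}$ and has nonnegative real part. Then $iw_t+w_{xx}=0$ and $w(0,t)=h(t)$. For $t=0$ the integrand is holomorphic and $O((1+|\tau|)^{-2})$ in the lower half plane, so $w(x,0)=0$ by Cauchy's theorem.

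Define $\psi_\pm$ by $\widehat{\psi_\pm}(\beta)=2\beta\,\widehat h(\pm\beta^2)\chi_{(0,\infty)}(\beta)$. A change of variable gives $\|\psi_\pm\|_{H^s}\les\|h\|_{H^{\frac{2s+1}4}(\R)}$. Choose a Schwartz function $K$ with $\int K(y)e^{iy\zeta}dy=e^{-\zeta}$ for $\zeta\ge0$. Substituting $\tau=\mp\beta^2$ on the two half axes, and noting that $\sqrt{-\beta^2}=-i\beta$, we get
$$
w(x,t)=[W_\R(t)\psi_-](x)+\int_\R K(y)\,[W_\R(-t)\psi_+](xy)\,dy.
$$
The dilation $f(x,t)\mapsto f(xy,t)$ has norm $\les|y|^{-\frac12}+|y|^2$ on $E_s$, and this is integrable against $|K|$. The lemma now follows from \eqref{eq:E}.
\end{proof}

\subsection{Estimates for the nonlinear term}
Fix a real Schwartz function $\rho$ with $\rho(0)=1$ and $\widehat\rho$ supported in $[-1,1]$. On $\R\times[0,T]$ define
$$
\ell(x,t)=\begin{cases}h(t)\rho(x),&s>\frac12,\\ 0,&s<\frac12.\end{cases}
$$
For $s>\frac12$ the function $h$ is bounded and continuous, so in both cases $\|\ell\|_{E_s}\les R_s$. We first estimate the term which carries the jump.

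\begin{lemma}\label{lem:jump}
For every $\sigma<\frac52$ we have $\D N(\ell)\in C^0_tH^\sigma_x$, with norm $\les R_s^3$.
\end{lemma}
\begin{proof}
We may assume $s>\frac12$ and $\sigma\ge\frac32$. Put $b_t=\chi_{(0,t)}N(h)$ and $\varphi=(\rho^3)_\odd$. Then
$$
|\widehat\varphi(\xi)|=2\Big|\int_0^\infty\rho(x)^3\sin(x\xi)\,dx\Big|\les\min(|\xi|,|\xi|^{-1}),
$$
and the Fourier transform of $\D N(\ell)(t)$ is $ie^{-it\xi^2}\widehat\varphi(\xi)\widehat{b_t}(-\xi^2)$. Hence
$$
\|\D N(\ell)(t)\|_{H^\sigma}^2\les\int\la\xi\ra^{2\sigma-3}|\widehat{b_t}(-\xi^2)|^2\,|\xi|\,d\xi\les\|b_t\|_{H^{\frac{2\sigma-3}4}(\R)}^2.
$$
Since $0\le\frac{2\sigma-3}4<\frac12$, (A) shows that multiplication by $\chi_{(0,t)}=\chi_{(0,\infty)}-\chi_{[t,\infty)}$ is bounded on this space, uniformly in $t$. So the norm of $b_t$ is $\les\|N(h)\|_{H^{\frac{2s+1}4}(\R^+)}\les R_s^3$, by (B). Finally, $\D N(\ell)$ is continuous in $L^2$ and bounded in every $H^\sigma$ with $\sigma<\frac52$, so it is continuous in each of these spaces.
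\end{proof}

The smoothing comes from the next proposition.

\begin{proposition}\label{prop:main}
Let $z\in E_s$ be an odd function of $x\in\R$, and let $0<\mu\le s$, $\mu<2$. Then $v=\D[N(\ell+z)-N(\ell)]$ belongs to $C^0_tH^{\mu+2r}_x$, and
$$
\|v\|_{L^\infty_t\dot H^{\mu+2r}_x}\les A^2\|z\|_{L^2_tH^\mu_x},\qquad A:=\|\ell\|_{Y_r}+\|z\|_{Y_r}.
$$
\end{proposition}
\begin{proof}
Let $Z$ be the mixed norm space whose exponents are dual to those of $Y_{-2r}$. The reciprocals of its exponents in $x$ and in $t$ are
$$
\frac{5+4r}6=2\cdot\frac{1+2r}6+\frac12\qquad\text{and}\qquad\frac{5-8r}6=2\cdot\frac{1-4r}6+\frac12.
$$
Thus H\"older's inequality gives
\begin{equation}\label{eq:holder}
\big\||f_1|^2f_2\big\|_Z\le\|f_1\|_{Y_r}^2\|f_2\|_{L^2_{x,t}}.
\end{equation}
If $G\in L^1_tL^2_x$ and $\widehat\phi\in C_c^\infty(\R\setminus\{0\})$, then by \eqref{eq:free}
$$
|\la\D G(t),\phi\ra|\le\int_0^T\!\!\int_\R|G_\odd(t')|\,|W_\R(t'-t)\phi|\,dx\,dt'\les\|G\|_Z\|\phi\|_{\dot H^{-2r}}.
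$$
Therefore
\begin{equation}\label{eq:dual}
\|\D G\|_{L^\infty_t\dot H^{2r}_x}\les\|G\|_Z.
\end{equation}

For $j\ge0$ let $P_j$ be the Fourier multiplier in $x$ with symbol $\eta(2^{-j}\xi)$, and let $P_{-1}=0$. Put $u_j=\ell+P_jz$, and for $j\geq 0$ put
$$
z_j=u_j-u_{j-1},\qquad F_j=N(u_j)-N(u_{j-1}),\qquad v_j=\D F_j.
$$
The operators $P_j$ are convolutions with kernels bounded in $L^1$, so they are uniformly bounded on $L^2$, $L^\infty$ and $Y_r$. By dominated convergence in $t$, $N(u_j)\to N(\ell+z)$ in $L^1_tL^2_x$. Hence $v=\sum_{j\ge0}v_j$ in $C^0_tL^2_x$. Also, $|F_j|\les(|u_j|^2+|u_{j-1}|^2)|z_j|$, so \eqref{eq:holder} gives
$$
\|F_j\|_Z\les A^2\|z_j\|_{L^2_{x,t}}.
$$

Each $F_j$ lies in $C^0_tH^m_x$ for all $m$, and has two further properties. First, its spatial Fourier transform is supported in $|\xi|\le6\cdot2^j$. So $G_j:=(1-4^{-j}\partial_x^2)F_j$ is the convolution of $F_j$ with $2^j\kappa(2^jx)$, where $\widehat\kappa(\xi)=(1+\xi^2)\eta(\xi/6)$. It follows that $\|G_j\|_Z\les\|F_j\|_Z$.

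Second, $P_jz$ is odd, so $u_j(0,t)=\ell(0,t)$ for all $j\geq-1$, and therefore
$$
F_j(0,t)=0.
$$
By Lemma~\ref{lem:odd} this gives $v_j\in C^0_tH^{\mu+2r}_x$, as $\mu+2r<\frac52$. By \eqref{eq:jump} it also gives $(1-4^{-j}\partial_x^2)v_j=\D G_j$. We conclude from \eqref{eq:dual} that
\begin{equation}\label{eq:piece}
\big\|(1-4^{-j}\partial_x^2)v_j\big\|_{L^\infty_t\dot H^{2r}_x}\les A^2\|z_j\|_{L^2_{x,t}}.
\end{equation}

It remains to sum. Since $0<\mu<2$,
$$
\sum_{j\ge0}\frac{4^{-j\mu}}{(1+4^{-j}\xi^2)^2}\le\sum_{2^j\le|\xi|}4^{j(2-\mu)}\xi^{-4}+\sum_{2^j>|\xi|}4^{-j\mu}\les|\xi|^{-2\mu}.
$$
So for any finite set $J$ of indices, the Cauchy--Schwarz inequality yields
$$
|\xi|^{2\mu}\Big|\sum_{j\in J}\widehat{v_j}(\xi,t)\Big|^2\les\sum_{j\in J}4^{j\mu}(1+4^{-j}\xi^2)^2\,|\widehat{v_j}(\xi,t)|^2.
$$
Multiplying by $|\xi|^{4r}$, integrating, and using \eqref{eq:piece}, we obtain
$$
\Big\|\sum_{j\in J}v_j\Big\|_{L^\infty_t\dot H^{\mu+2r}_x}^2\les A^4\sum_{j\in J}4^{j\mu}\|z_j\|_{L^2_{x,t}}^2.
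$$
Since $z_j=(P_j-P_{j-1})z$, the last sum taken over all $j\ge0$ is $\les\|z\|_{L^2_tH^\mu_x}^2$. Hence $\sum v_j$ converges in $C^0_tH^{\mu+2r}_x$, and its sum obeys the stated bound.
\end{proof}

\section{Local theory: the proof of Theorem~\ref{thm:local}}\label{sec:local}

This is the usual Strichartz argument; compare \cite{H,BSZ}. Let $\Gamma u$ denote the right side of \eqref{eq:duhamel}. We have
$$
\|N(u)-N(\tilde u)\|_{L^2_x}\les\big(\|u\|_{L^\infty_x}+\|\tilde u\|_{L^\infty_x}\big)^2\|u-\tilde u\|_{L^2_x}.
$$
With Gronwall's inequality, this proves uniqueness. With \eqref{eq:E} and Lemma~\ref{lem:linear}, it shows that $\Gamma$ is a contraction on a ball $\{\|u\|_{E_0}\le CR_0\}$ when $T\le1$ and $T^{\frac12}R_0^2$ is small.

To see that the fixed point is in $C^0_tH^s_x$, let $\mathcal K$ be the set of $u$ in this ball which lie in $L^\infty_tH^s_x$ and, if $s>\frac12$, satisfy $u(0,t)=h(t)$. For $u\in\mathcal K$ write
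$$
\Gamma u=W_0^t(g,h)+\D N(\ell)+\D[N(u)-N(\ell)].
$$
If $s>\frac12$, then $N(u)-N(\ell)$ vanishes at $x=0$, so Lemma~\ref{lem:odd} applies to it in all cases. By Lemmas~\ref{lem:linear} and \ref{lem:jump}, \eqref{eq:moser} and \eqref{eq:E}, we have $\Gamma u\in C^0_tH^s_x$ and
$$
\|\Gamma u\|_{C^0_tH^s_x}\le C(R_s+R_s^3)+CT^{\frac12}R_0^2\|u\|_{L^\infty_tH^s_x}.
$$
The term $R_s^3$ is absent if $s<\frac12$, since then $\ell=0$. Moreover $\Gamma u\in\mathcal K$, because $\Gamma u$ solves \eqref{eq:lin} with $F=N(u)$.

Choose $c$ so that $CT^{\frac12}R_0^2\le\frac12$. Then the iterates $\Gamma^nW_0^t(g,h)$ satisfy the claimed $H^s$ bound uniformly in $n$. They converge to the fixed point $u$ in $C^0_tL^2_x$, hence in $C^0_tH^\sigma_x$ for all $\sigma<s$. So $u$ satisfies the same bound and belongs to $\mathcal K$. Consequently $u=\Gamma u\in C^0_tH^s_x$. \qed

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:proof}

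Let $u$ be an $H^s$ solution on $[0,T]$, and set
$$
M=T^{\frac12}\|u\|_{L^4_tL^\infty_x}^2\|u\|_{L^\infty_tH^r_x}<\infty.
$$
Since $r<\frac12$, odd extension is bounded on $H^r$ without any boundary condition. So \eqref{eq:moser} and \eqref{eq:E} give $\|\D N(u)\|_{E_r}\les M$. By \eqref{eq:duhamel} and Lemma~\ref{lem:linear},
$$
\|u\|_{Y_r}\les R_s+M,
$$
and in particular $u\in E_s$.

Let $z=(u-\ell)_\odd$. If $s>\frac12$, then $u-\ell$ vanishes at $x=0$. Hence $z\in E_s$ in all cases, by Lemma~\ref{lem:odd}. For $x>0$ we have $u=\ell+z$, and \eqref{eq:duhamel} becomes
$$
u-W_0^t(g,h)=\D N(\ell)+\D[N(\ell+z)-N(\ell)].
$$
By Lemma~\ref{lem:jump} and Proposition~\ref{prop:main}, the right side belongs to $C^0_tH^{\mu+2r}_x$ whenever $0<\mu\le s$ and $\mu<2$. Recall that $2r=\min(2s,\frac12)$. If $s<2$, take $\mu=s$, so that $\mu+2r\ge s+a$. If $s\ge2$, then $2r=\frac12$, and since $s+a<\frac52$ we can take $\mu<2$ with $\mu+2r\ge s+a$. This proves the theorem. \qed

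\begin{rmk}
The proof gives
$$
\|u-W_0^t(g,h)\|_{C^0_tH^{s+a}_x}\les M+R_s^3+(R_s+M)^2\,T^{\frac12}\big(R_s+\|u\|_{L^\infty_tH^s_x}\big).
$$
Suppose $T\le c(1+R_s)^{-4}$ with $c$ small. Theorem~\ref{thm:local}, applied with the indices $r$ and $s$, gives $M\les\min(R_s,R_s^3)$ and $T^{\frac12}\|u\|_{L^\infty_tH^s_x}\les R_s$. The right side is then $\les R_s^3$. This is the quantitative form of smoothing which is iterated in \cite[Section 5]{ET} to bound the growth of Sobolev norms.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BPSS} J.~L. Bona, G. Ponce, J.-C. Saut and C. Sparber, \emph{Dispersive blow-up for nonlinear Schr\"odinger equations revisited}, J. Math. Pures Appl. \textbf{102} (2014), 782--811.

\bibitem{BSZ} J.~L. Bona, S.-M. Sun and B.-Y. Zhang, \emph{Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{109} (2018), 1--66.

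\bibitem{CR} M. Cavalcante and D.~C. Rom\~ao, \emph{Nonlinear smoothing effect for the critical g-KdV equation on the half-lines}, arXiv:2612.30810.

\bibitem{EGT} M.~B. Erdo\u gan, T.~B. G\"urel and N. Tzirakis, \emph{The derivative nonlinear Schr\"odinger equation on the half line}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1947--1973.

\bibitem{EGT2} M.~B. Erdo\u gan, T.~B. G\"urel and N. Tzirakis, \emph{Smoothing for the fractional Schr\"odinger equation on the torus and the real line}, arXiv:1703.00946.

\bibitem{ET} M.~B. Erdo\u gan and N. Tzirakis, \emph{Regularity properties of the cubic nonlinear Schr\"odinger equation on the half line}, J. Funct. Anal. \textbf{271} (2016), 2539--2568. Statement numbers refer to arXiv:1509.03546.

\bibitem{H} J. Holmer, \emph{The initial-boundary value problem for the 1D nonlinear Schr\"odinger equation on the half-line}, Differential Integral Equations \textbf{18} (2005), 647--668.

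\bibitem{KPV} C.~E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KR} C.~E. Kenig and A. Ruiz, \emph{A strong type $(2,2)$ estimate for a maximal operator associated to the Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{280} (1983), 239--246.

\bibitem{LS} F. Linares and M. Scialom, \emph{On the smoothing properties of solutions to the modified Korteweg--de Vries equation}, J. Differential Equations \textbf{106} (1993), 141--154.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications, Vol. I}, Springer, 1972.

\bibitem{M} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{T} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

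\end{thebibliography}

\end{document}
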